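\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\NP}{\mathbf{NP}}
\newcommand{\BPP}{\mathbf{BPP}}

\title{Linear Hardness for $k$-Dimensional Matching\\ Directly from Label Cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $\eps>0$ and all large $k$, we give a short proof that $k$-Dimensional Matching is $\NP$-hard to approximate within a factor of $k/(9+\eps)$. This implies the $k/(12+\eps)$-hardness theorem of Lee, Svensson and Thiery. Their proof, like later proofs with better constants, sparsifies a CSP obtained from a specialised PCP. Ours is a deterministic reduction from ordinary Label Cover, so it needs only the PCP theorem and parallel repetition. The new step is a degree reduction whose soundness does not depend on the alphabet size. The analysis consists of an induction, a first-moment estimate and a counting argument.
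\end{abstract}

\section{Introduction}

In $k$-Dimensional Matching we are given a $k$-partite $k$-uniform hypergraph and look for as many disjoint hyperedges as possible. The problem is $\NP$-hard already for $k=3$, and both $k$-Set Packing and $k$-Matroid Intersection contain it. On the algorithmic side, Cygan's ratio of about $k/3$ \cite{Cyg} was recently improved to $(1/4+o(1))k$ \cite{HM,Hu}.

On the hardness side, Hazan, Safra and Schwartz \cite{HSS} proved a bound of $\Omega(k/\log k)$. Lee, Svensson and Thiery \cite{LST} removed the logarithm: for all $\eps>0$ and $k\ge k_0(\eps)$, a polynomial-time $k/(12+\eps)$-approximation would imply $\NP\subseteq\BPP$. The constant $12$ was lowered to $8$ by Minzer and Zheng \cite{MZ26}, and then to the optimal $4$ by Hajiaghayi and Mittal \cite{HM} and by Hu et al.\ \cite{Hu}. Our aim is a simple proof of the theorem of \cite{LST}, and we do not improve the best known constant. We prove the following.

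\begin{theorem}\label{thm:main}
For every $\eps>0$ and every $k\ge k_0(\eps)$, it is $\NP$-hard to distinguish instances of $k$-Dimensional Matching that have a perfect matching from instances in which every matching covers less than a $(9+\eps)/k$ fraction of the vertices.
\end{theorem}

An algorithm with ratio $k/(9+\eps)$, and in particular one with ratio $k/(12+\eps)$, tells these two cases apart. It therefore gives $\mathbf{P}=\NP$ if it is deterministic and $\NP\subseteq\BPP$ if it is randomised. So Theorem~\ref{thm:main} contains the theorem of \cite{LST}, along with its consequences for $k$-Set Packing, $k$-Matroid Intersection, $k$-Matchoid and Matroid $k$-Parity.

\subsection{From Label Cover to $k$-Dimensional Matching}

The proofs in \cite{LST,MZ26,HM} have three stages. They take a hard constraint satisfaction problem (CSP), lower its degree by random sampling as in \cite{Tre,LM}, and encode the result as a hypergraph. The sampling is analysed by a union bound over all assignments, so the final constant depends on how small the soundness is in terms of the alphabet size. This is why \cite{LST} needs Chan's theorem on approximation resistance \cite{Chan}, and why \cite{MZ26,HM} need the Grassmann-based PCPs of \cite{MZ24,MZ26}.

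Our degree reduction takes no union bound over assignments. Any polynomial relation between alphabet size and soundness is then enough, and Raz's parallel repetition theorem \cite{Raz} provides one. The specialised PCP is no longer needed. Nor is the sampling stage, with its concentration bounds and its deletion of constraints. Apart from the hardness of Label Cover (Theorem~\ref{thm:lc}), the only result we quote is the prime number theorem, used as in \cite{LST} to reach every large $k$.

\paragraph{Further References:}
The encoding by variable gadgets follows \cite{HSS,LST}. A gadget with about $d$ parts for degree $d$ and a much larger alphabet is due to Hajiaghayi and Mittal. Our Claim~\ref{cl:code} plays the role of their Lemma~8.7, which uses affine maps of a finite field; we prove it from scratch by a short recursion. In the degree reduction, replacing a variable by an expander goes back to Papadimitriou and Yannakakis \cite{PY}, and the sparsity of small sets in random graphs is standard (see \cite{HLW}). Bounding the agreements among several neighbours of a vertex is familiar from the hardness of Set Cover \cite{Fei,Mos}. What we add is a way of combining these two devices that gives soundness about $3/d$. Finally, Hu et al.\ \cite{Hu} already obtain the constant $8$ by a deterministic reduction. We claim no priority for derandomisation, and we have not checked their reduction for overlap with Section~\ref{sec:degree}.

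\subsection{Technical Overview}

We pass through a $3$-CSP in which every variable lies in $d$ constraints. Its gap is about $d/3$, and each of the three variables of a constraint costs about $d$ parts of the hypergraph. Hence $k\approx 3d$ and the gap is about $k/9$.

\paragraph{Lee, Svensson and Thiery:}
Their gadget represents the label $a$ in the $b$-th constraint of a variable by the line $\{(x,ax+b):x\in\F_q\}$. Two distinct lines are disjoint exactly when their labels agree. This handles $d=q$ constraints with $d$ parts, but it allows only $d$ labels.

\paragraph{A gadget for large alphabets.}
The lines work because the word $(ax)_{x\in\F_q}$ is linear in $a$ and contains every symbol when $a\ne0$. We give a step that keeps both properties and squares the number of labels. It multiplies the number of symbols by $q$ and the length by only $q+3$. A constant number of steps yields $d^t$ labels, for any fixed $t$, at length $(1+o(1))d$.

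\paragraph{Obtaining bounded degree without sampling.}
Each left vertex of a Label Cover instance becomes a graph in which small sets span barely more edges than vertices. Each right vertex is replaced by all $d$-tuples of its edges. A constraint involves the two ends of a graph edge and one tuple. Labels that are rare in their graph satisfy about one constraint per graph vertex, by sparsity. Frequent labels form short lists, which seldom agree in an instance of small value, so they satisfy about one constraint per tuple. Altogether about one constraint per variable is satisfied, which is a $3/d$ fraction.

\section{Preliminaries}

Throughout, $\NP$-hardness refers to deterministic polynomial-time reductions. All parameters other than the size of the input are constants.

\begin{definition}[$3$-CSP]
An instance $\Pi$ with alphabet $[R]$ has three disjoint sets of variables $V_1,V_2,V_3$ and a list of constraints. A constraint names one variable from each $V_i$ and a set of satisfying triples in $[R]^3$. The value $\val(\Pi)$ is the largest fraction of constraints satisfied by one assignment of labels to the variables. We call $\Pi$ \emph{$d$-regular} if every variable lies in exactly $d$ constraints. In that case the sets $V_i$ have a common size $m$, and there are $dm$ constraints.
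\end{definition}

\begin{definition}[Label Cover]
An instance $\Psi$ with alphabet $[R]$ is a bipartite graph $(U,W,E)$ with a map $\pi_e:[R]\to[R]$ for each edge $e$. A labelling $\sigma:U\cup W\to[R]$ satisfies $e=(u,w)$ if $\pi_e(\sigma(u))=\sigma(w)$. The value $\val(\Psi)$ is the largest fraction of edges satisfied by one labelling.
\end{definition}

\begin{definition}[$k$-Dimensional Matching]
An instance is a hypergraph whose vertices are divided into $k$ parts, with every hyperedge containing exactly one vertex of each part. A \emph{matching} is a set of pairwise disjoint hyperedges, and it is \emph{perfect} if it covers every vertex.
\end{definition}

\section{Approximation Preserving Reduction from $3$-CSP to Matching}\label{sec:gadget}

We first encode a $d$-regular $3$-CSP with about $3d$ parts, even when its alphabet is much larger than $d$.

\begin{theorem}\label{thm:gadget}
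Let $q$ be a prime and $n\ge1$, and suppose that
\[
d=q^n,\qquad R\le q^{2^{n-1}},\qquad k\ge 3(q+3)^n .
\]
Any $d$-regular $3$-CSP instance $\Pi$ with alphabet $[R]$ can be turned in polynomial time into a $k$-Dimensional Matching instance in which a maximum matching covers exactly a $\val(\Pi)$ fraction of the vertices.
\end{theorem}

\begin{proof}
The gadget comes from a linear code. Words are added and scaled position by position.

\begin{claim}\label{cl:code}
There is an $\F_q$-linear map $\Phi$ from $\F_q^{2^{n-1}}$ to words of some length $\ell\le(q+3)^n$ with symbols in $\F_q^n$, such that $\Phi(a)$ contains every symbol whenever $a\ne0$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:code}]
For $n=1$ take $\Phi(a)=(ax)_{x\in\F_q}$. Given $\Phi$ for $n$, we define the map for $n+1$ on pairs $(a,a')$. Put $f=\Phi(a)$ and $g=\Phi(a')$. Splitting off the last coordinate of each symbol, write $f=(f_0,f_1)$ and $g=(g_0,g_1)$, where $f_0,g_0$ are words over $\F_q^{n-1}$ and $f_1,g_1$ are words over $\F_q$. Map $(a,a')$ to the concatenation of the following $q+3$ words over $\F_q^{n+1}$:
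\begin{gather*}
A_j=\bigl(f_0+jg_0,\ f_1+jg_1,\ j(f_1+jg_1)\bigr)\quad\text{for } j\in\F_q,\\
B=(g_0,\ g_1,\ -f_1),\qquad Z=(f_0,\ 0,\ f_1),\qquad Z'=(g_0,\ 0,\ g_1).
\end{gather*}
This map is linear, and the length has grown by a factor of $q+3$.

Let $(a,a')\ne0$ and let $(y_0,y_1,z)\in\F_q^{n-1}\times\F_q\times\F_q$ be any symbol. If $y_1=0$, then one of $f,g$ contains $(y_0,z)$, so one of $Z,Z'$ contains $(y_0,0,z)$. Otherwise put $j=z/y_1$.
\begin{itemize}
\item If $a+ja'\ne0$, then $f+jg=\Phi(a+ja')$ contains $(y_0,y_1)$. At that position $A_j$ reads $(y_0,y_1,z)$.
\item If $a+ja'=0$, then $a'\ne0$, so $g$ contains $(y_0,y_1)$. Since $-f_1=jg_1$, at that position $B$ reads $(y_0,y_1,z)$.\qedhere
\end{itemize}
\end{proof}

\subparagraph{Construction.}
Identify $[R]$ with a subset of $\F_q^{2^{n-1}}$. For each variable $v$, index the $d$ constraints $C$ containing $v$ by distinct elements $b(v,C)\in\F_q^n$. The vertices are the triples $(v,x,y)$ with $v$ a variable, $x\in[\ell]$ and $y\in\F_q^n$. For a label $a$, let
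\[
X(v,C,a)=\bigl\{\bigl(v,\ x,\ \Phi(a)_x+b(v,C)\bigr):x\in[\ell]\bigr\}.
\]
For each constraint $C$ on $(v_1,v_2,v_3)$ and each satisfying triple $(a_1,a_2,a_3)$ of $C$, create the hyperedge $\bigcup_{i=1}^3X(v_i,C,a_i)$.

This hypergraph has $3\ell\le k$ parts $V_i\times\{x\}\times\F_q^n$. Each has $dm$ vertices, which is the number of constraints. Duplicate one part until there are exactly $k$, giving each hyperedge the copies of its vertex in that part. This does not change which hyperedges meet.

\subparagraph{Equivalence.}
The sets $X(v,C,a)$ and $X(v,C',a')$ meet exactly when $\Phi(a-a')$ contains the symbol $b(v,C')-b(v,C)$. By Claim~\ref{cl:code}, this happens exactly when $a\ne a'$ or $C=C'$. So a set of hyperedges is a matching if and only if they come from distinct constraints and never give one variable two different labels. The maximum size of a matching is therefore $\val(\Pi)\cdot dm$.
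\end{proof}

\section{From Label Cover to bounded degree $3$-CSP}\label{sec:degree}

We now produce the $3$-CSP to which Theorem~\ref{thm:gadget} will be applied.

\begin{theorem}\label{thm:degree}
For every integer $r\ge1$ there is a $t$ with the following property. For every $d\ge\max\{100,2r\}$ there is an $R\le d^t$ such that it is $\NP$-hard to distinguish $d$-regular $3$-CSP instances $\Pi$ with alphabet $[R]$ and $\val(\Pi)=1$ from those with $\val(\Pi)\le 3(1+1/r)/d$.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:gadget} and~\ref{thm:degree} by taking $n$ with $2^{n-1}\ge tn$ and $d=q^n\approx k/3$; Appendix~\ref{app:main} fixes the parameters. We reduce from the standard form of Label Cover.

\begin{theorem}[PCP theorem \cite{AS,ALMSS} and parallel repetition \cite{Raz}]\label{thm:lc}
There is an absolute constant $c$ such that for every $s\in(0,1/2]$ there are integers $R\le s^{-c}$, $D_U$ and $D_W$ with the following property. Given a Label Cover instance $\Psi$ with alphabet $[R]$, in which all degrees in $U$ equal $D_U$ and all degrees in $W$ equal $D_W$, it is $\NP$-hard to distinguish $\val(\Psi)=1$ from $\val(\Psi)\le s$.
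\end{theorem}

These instances are the $\rho$-fold repetition of the clause--variable game for 3SAT-5 \cite[Section~2]{Fei}, with $\rho=O(\log(1/s))$, $R=7^\rho$, $D_U=3^\rho$ and $D_W=5^\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $L=d^{3r}$, and take $\Psi$ from Theorem~\ref{thm:lc} with $s=1/(d^3L^2)$. Then $R\le d^t$ for $t=c(6r+3)$. We use the following graph, whose existence is a first-moment calculation given in Appendix~\ref{app:graph}.

\begin{claim}\label{cl:graph}
For every $N\ge1$ there is a $d$-regular bipartite multigraph $H$, with $N$ vertices on each side, in which every set $S$ of at most $N/L$ vertices spans at most $(1+1/r)|S|$ edges.
\end{claim}

We take $N=D_UD_W^{d-1}$. This is a constant, so $H$ can be found by exhaustive search.

\subparagraph{Construction.}
A \emph{star} is a $d$-tuple $T=(e_1,\dots,e_d)$ of edges of $\Psi$ with a common endpoint in $W$, repetitions allowed. A \emph{slot} of $u\in U$ is a pair $(T,i)$ such that $e_i$ is incident to $u$. Every $u$ has $dN$ slots. Give $u$ its own copy $H_u$ of $H$, and fix any bijection between the slots of $u$ and the $dN$ edges of $H_u$.

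Let $V_1$ and $V_2$ consist of the left and right vertices of all the graphs $H_u$, and let $V_3$ be the set of stars. Each slot $(T,i)$, paired with an edge $(v_1,v_2)$, gives one constraint on an assignment $\psi$:
\[
\psi(v_1)=\psi(v_2)\qquad\text{and}\qquad\pi_{e_i}(\psi(v_1))=\psi(T).
\]
The resulting instance $\Pi$ is $d$-regular, and each $V_i$ has size $m=|W|D_W^d$.

\subparagraph{Completeness.}
Suppose that $\sigma$ satisfies every edge of $\Psi$. Give the label $\sigma(u)$ to all vertices of $H_u$ and the label $\sigma(w)$ to all stars at $w$. This satisfies every constraint.

\subparagraph{Soundness.}
Suppose that $\val(\Psi)\le s$, and fix an assignment $\psi$. Let $S_{u,a}$ be the set of vertices of $H_u$ with label $a$, and let
\[
\Lambda(u)=\{a:|S_{u,a}|>N/L\},\qquad\text{so that}\qquad|\Lambda(u)|\le2L.
\]
Every satisfied constraint corresponds to an edge inside some $S_{u,a}$. Call the constraint \emph{heavy} if $a\in\Lambda(u)$ and \emph{light} otherwise. The sets $S_{u,a}$ partition $V_1\cup V_2$, so by Claim~\ref{cl:graph} there are at most $(1+1/r)\cdot2m$ light constraints.

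To count the heavy ones, say that edges $e=(u,w)$ and $e'=(u',w)$ \emph{collide} if $\pi_e(\Lambda(u))$ and $\pi_{e'}(\Lambda(u'))$ intersect. Let $p$ be the probability that two independent uniform edges at a uniform $w\in W$ collide. Label $\Psi$ at random as follows, with all choices uniform and independent, and with an arbitrary label drawn from any empty list. Each $u$ takes a label from $\Lambda(u)$. Each $w$ picks an edge $e'=(u',w)$ and a label $a'\in\Lambda(u')$, and takes $\pi_{e'}(a')$. A uniform edge $e=(u,w)$ collides with the edge $e'$ picked by $w$ with probability $p$. When it does, it is satisfied with probability at least $1/(2L)^2$. Hence
\[
p\le4L^2s=4/d^3 .
\]

If a star $T$ lies in $h$ heavy constraints, then the corresponding $h$ entries of $T$ collide pairwise, because all their projected lists contain $\psi(T)$. Since $h\le1+\binom h2$, the number $h$ is at most one more than the number of colliding pairs of entries of $T$. Averaging over the $m$ stars, the number of heavy constraints is at most
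\[
\Bigl(1+\tbinom d2\,p\Bigr)m\le(1+2/d)\,m\le(1+1/r)\,m .
\]
In total, $\psi$ satisfies at most $3(1+1/r)m$ of the $dm$ constraints.
\end{proof}

\subsection{Conclusion and Open Questions}

The theorem of \cite{LST} follows from the basic hardness of Label Cover by an elementary deterministic reduction. The exponent $c$ in Theorem~\ref{thm:lc} affects only the threshold $k_0(\eps)$, which we have not tried to optimise. The constant $9$ arises because a constraint has three variables, which costs a factor of $3$ in the number of parts and another in the soundness. We do not know whether the optimal constant $4$ can be reached from Theorem~\ref{thm:lc} by an equally direct argument.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix an integer $r>9/\eps$, take $t$ from Theorem~\ref{thm:degree}, and fix $n\ge1$ with $2^{n-1}\ge tn$. These depend only on $\eps$. For large $k$, let $q$ be the largest prime with $3(q+3)^n\le k$, and put $d=q^n$. By the prime number theorem, $d=(1-o(1))k/3$ as $k\to\infty$.

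Theorem~\ref{thm:degree} gives hard $d$-regular instances with $R\le q^{tn}\le q^{2^{n-1}}$, so Theorem~\ref{thm:gadget} applies to them. In the completeness case the hypergraph has a perfect matching. In the soundness case the fraction of vertices covered by any matching is at most
\[
\frac{3(1+1/r)}{d}=(1+o(1))\,\frac{9+9/r}{k}<\frac{9+\eps}{k}
\]
once $k$ is large enough.\qed

\section{Proof of Claim~\ref{cl:graph}}\label{app:graph}

Recall that $d\ge100$ and $L=d^{3r}$. Let $H$ be the union of $d$ independent uniform perfect matchings between two sets of size $N$. Fix a set $S$ of $j$ vertices with $1\le j\le N/L$, and put $h=\lceil(1+1/r)j\rceil$.

Name each edge by its left endpoint and its matching. At most $dj$ edges have their left endpoint in $S$, and any given $h$ of them all end in $S$ with probability at most $(j/N)^h$. So $S$ spans at least $h$ edges with probability at most
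\[
\binom{dj}{h}\Bigl(\frac jN\Bigr)^h\le\Bigl(\frac{\mathrm{e}dj}{N}\Bigr)^h\le\Bigl(\frac{\mathrm{e}dj}{N}\Bigr)^{(1+1/r)j},
\]
where we used $h\ge j$ and $\mathrm{e}dj/N\le \mathrm{e}d/L\le1$. There are at most $(2\mathrm{e}N/j)^j$ sets of size $j$, and $(j/N)^{1/r}\le d^{-3}$. The probability that some set violates the claim is thus at most
\[
\sum_{1\le j\le N/L}\Bigl(2\mathrm{e}\,(\mathrm{e}d)^{1+1/r}\,(j/N)^{1/r}\Bigr)^j
\le\sum_{j\ge1}\Bigl(\frac{2\mathrm{e}^3}{d}\Bigr)^j\le\sum_{j\ge1}0.41^j<1 .
\]
Hence some choice of $H$ has the required property.\qed

\end{document}
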